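\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{srmk}{Remarks}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\FF}{\mathcal{F}}
\newcommand{\dom}{\operatorname{dom}}

\title{INDUCED RAMSEY GRAPHS OF THE ERD\H{O}S--RADO SIZE}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We show that GCH does not decide whether the Erd\H{o}s--Rado theorem for pairs has an induced version at the same cardinal. Consistently with GCH, for every infinite $\lambda$ there is a graph of cardinality $(2^\lambda)^+$ in which every edge colouring with $\lambda$ colours leaves a monochromatic induced copy of every countable graph and, if $\lambda$ is regular, of every graph of cardinality $\lambda$. In $L$ this fails for all $\lambda$, already for one fixed finite bipartite graph.
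\end{abstract}

\section{Introduction}

For graphs $G$ and $H$ and a cardinal $\lambda$, we write
\begin{equation}\label{arrow} G\rightarrow (H)^2_\lambda \end{equation}
if, however the edges of $G$ are coloured with $\lambda$ colours, some induced subgraph of $G$ is isomorphic to $H$ and has edges of one colour only. We then call $G$ a \emph{$\lambda$-host} for $H$.

Erd\H{o}s, Hajnal and P\'osa \cite{EHP} found hosts for countable $H$ and finite $\lambda$, and Hajnal \cite{Ha} found them for finite $H$ and arbitrary $\lambda$. For arbitrary $H$ the existence of a host is independent of ZFC, by Hajnal and Komj\'ath \cite{HK} and Shelah \cite{Sh289}; see also \cite{Ko} and the survey \cite[\S4.4]{Rei}.

Here we are concerned with the size of a host when $\lambda$ is infinite. A graph on at most $2^\lambda$ vertices is a union of $\lambda$ bipartite graphs, so even a triangle needs a host of cardinality $(2^\lambda)^+$. By Erd\H{o}s and Rado \cite{ER}, this cardinal is enough for complete graphs on up to $\lambda^+$ vertices. R\"odl and Voigt \cite{RV} conjectured that it is also enough for the tree in which all degrees are $(2^\lambda)^+$ (see also \cite{KM}), and Shelah and Milner \cite{SM} proved in ZFC that it is enough for the transitive version of that tree. These statements concern particular graphs. The general question is whether the Erd\H{o}s--Rado cardinal is always enough:
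\begin{quote}
\emph{Does every countable graph, or at least every finite graph, have a $\lambda$-host of cardinality $(2^\lambda)^+$?}
\end{quote}

We prove that both forms of the question are independent of ZFC + GCH. On the positive side, we obtain the consistency of the induced Ramsey theorem for all graphs, with GCH, and with hosts of the least possible cardinality whenever $|H|<\lambda$ or $|H|=\lambda$ is regular. On the negative side, we show that in $L$ the hosts in Hajnal's theorem must sometimes be larger than $(2^\lambda)^+$. We know of no earlier result in either direction at this cardinal.

We do not settle Shelah's question \cite[Question 8.12]{Sh666} of whether ZFC gives every countable graph a host of \emph{some} cardinality for infinitely many colours. Our results show that such a theorem, if true, cannot come with the Erd\H{o}s--Rado bound.

The use of a generic graph as host is due to Shelah \cite{Sh289}, and the dense pairs of Section 3 adapt the method of \cite{EHP}. What we add there is to work over one elementary submodel, which keeps the host small. Negative partition relations were derived from a morass and diamond by Rebholz \cite{Reb}, and the function $\rho$ of Section 4 is the usual one attached to a simplified morass, as in \cite{Mo}.

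\section{Preliminaries}

Throughout, $\lambda$ is an infinite cardinal, $\mu=\lambda^+$ and $\kappa=\lambda^{++}$. The length of a sequence $s$ is $\ell(s)$, and $s|i$ is its initial segment of length $i$.

Let $\PP$ be the set of partial functions from $[\kappa]^2$ to $2$ of cardinality at most $\lambda$, where $q\le p$ means $q\supseteq p$. This is the forcing that adds $\kappa$ Cohen subsets of $\mu$. It adds no $\lambda$-sequences of ordinals, and it has the $\kappa$-chain condition if $2^\lambda=\mu$. The pairs which get the value $1$ form the \emph{generic graph} on $\kappa$.

Let $H_0$ be the bipartite graph whose sides are two copies of $\mathbb{F}_2^{27}$, with $u$ joined to $v$ when $\sum_j u_jv_j=1$.

Our results are as follows.

\begin{theorem}\label{pos}
Suppose that $2^\lambda=\lambda^+$, and let $\theta\le\lambda$ be an infinite cardinal with $\theta^{<\lambda}\le\lambda$. After forcing with $\PP$, the generic graph has cardinality $(2^\lambda)^+$ and is a $\lambda$-host for every graph with at most $\theta$ vertices.
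\end{theorem}

\begin{corollary}\label{global}
If ZFC is consistent, then so is ZFC + GCH together with the following statement. For every infinite $\lambda$ there is a graph of cardinality $(2^\lambda)^+$ which is a $\lambda$-host for all graphs of cardinality less than $\lambda$ and, if $\lambda$ is regular, for all graphs of cardinality $\lambda$. In particular it is a $\lambda$-host for all countable graphs.
\end{corollary}

\begin{theorem}\label{neg}
If $V=L$, then for no infinite $\lambda$ does $H_0$ have a $\lambda$-host of cardinality at most $(2^\lambda)^+$.
\end{theorem}

From $V=L$ we use only $2^\lambda=\mu$ and two standard principles. The first is Jensen's $\diamondsuit^*_\mu$ (see \cite{De}), written for sets of pairs.

\begin{quote}
$(\bullet)$ \emph{There are families $\mathcal A_\gamma\subseteq\mathcal P(\gamma\times\gamma)$ $(\gamma<\mu)$, each of cardinality at most $\lambda$, such that for every $X\subseteq\mu\times\mu$ we have $X\cap(\gamma\times\gamma)\in\mathcal A_\gamma$ for a club of $\gamma<\mu$.}
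\end{quote}

We may take $\mathcal A_0=\{\emptyset\}$. The second is the existence of a neat simplified $(\mu,1)$-morass. This follows from Jensen's construction of morasses in $L$ (see \cite{De}) by a theorem of Velleman \cite{Ve}; the definition is also given in \cite[\S2]{Ir}. We need these properties.

\begin{quote}
$(\bullet\bullet)$ \emph{There are ordinals $\theta_\alpha$ $(\alpha\le\mu)$, with $\theta_0=1$, $\theta_\mu=\kappa$ and $\theta_\alpha<\mu$ for $\alpha<\mu$, and sets $\FF_{\alpha\beta}$ $(\alpha<\beta\le\mu)$ of strictly increasing maps from $\theta_\alpha$ to $\theta_\beta$, such that:}
\begin{enumerate}
\item[(i)] \emph{$\FF_{\alpha\gamma}=\{f\circ g: f\in\FF_{\beta\gamma},\ g\in\FF_{\alpha\beta}\}$ for $\alpha<\beta<\gamma$;}
\item[(ii)] \emph{$\FF_{\alpha,\alpha+1}=\{\mathrm{id},f_\alpha\}$, where for some $\sigma_\alpha<\theta_\alpha$ the map $f_\alpha$ is the identity on $\sigma_\alpha$ and $f_\alpha(\sigma_\alpha)\ge\theta_\alpha$;}
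\item[(iii)] \emph{for $\alpha<\beta$, the ranges of the maps in $\FF_{\alpha\beta}$ cover $\theta_\beta$;}
\item[(iv)] \emph{if $\gamma\le\mu$ is a limit, then any two elements of $\theta_\gamma$ lie in the range of a single map in some $\FF_{\beta\gamma}$;}
\item[(v)] \emph{if $f,g\in\FF_{\alpha\beta}$ and $f(\tau)=g(\tau')$, then $\tau=\tau'$ and $f,g$ agree below $\tau$.}
\end{enumerate}
\end{quote}

Here (iii) follows from the covering axiom and (i) by induction on $\beta$, (iv) follows from the covering and directedness axioms, and (v) is \cite[Lemma 3.2]{Ve}.

\begin{srmk}
1. In the model of Corollary \ref{global} every graph has a host for every number of colours. If $H$ is not bipartite and $|H|<\lambda$, or $|H|=\lambda$ is regular, then the least cardinality of a $\lambda$-host for $H$ is exactly $(2^\lambda)^+$ in that model.

2. A morass remains a morass after forcing with $\PP$ over $L$, and $\diamondsuit_\mu$ holds in the extension. So Theorem \ref{pos} shows that $(\bullet)$ cannot be weakened to $\diamondsuit_\mu$ in the proof of Theorem \ref{neg}.

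3. We do not know whether $\lambda^{+3}$ vertices suffice in $L$ for all finite graphs.
\end{srmk}

\section{The case of a generic graph}

We prove Theorem \ref{pos} and then deduce Corollary \ref{global}.

Let $\Gamma\subseteq\PP$ be generic and let $G$ be the generic graph. Cardinals are preserved and $2^\lambda$ is still $\mu$, so $|G|=(2^\lambda)^+$. Let $H$ be a graph with vertex set $\theta$; it belongs to $V$. We record an edge colouring of $G$ as a function
\[ d:[\kappa]^2\rightarrow\lambda\cup\{-1\} \]
which takes the value $-1$ exactly on the non-edges. Fix a name $\dot d$ for the given colouring which every condition forces to be a function of this kind.

In $V$ we have $\mu^\lambda=\mu$. So for a large regular $\chi$ we can choose $M\prec H(\chi)$ of cardinality $\mu$, closed under $\lambda$-sequences, with $\mu\cup\{\PP,\dot d\}\subseteq M$. Then $\delta=M\cap\kappa$ is an ordinal of cofinality $\mu$, and $\PP\cap M$ is the set $\PP_\delta$ of conditions whose domain is contained in $[\delta]^2$. Let $\QQ$ be the set of conditions whose domain is disjoint from $[\delta]^2$. Thus $\PP\cong\PP_\delta\times\QQ$.

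For $v<x<\delta$ there is in $M$ a maximal antichain deciding $\dot d(v,x)$. It has cardinality at most $\mu$, so it is contained in $\PP_\delta$. Hence $d\restriction[\delta]^2$ belongs to $W=V[\Gamma\cap\PP_\delta]$. \emph{We work in $W$}, and find the copy of $H$ below $\delta$. As $W$ has no new $\lambda$-sequences of ordinals, the union of a decreasing sequence in $\QQ$ of length less than $\mu$ is again in $\QQ$.

A \emph{type} is a function $w$ into $\lambda\cup\{-1\}$ whose domain is a subset of $\delta$ of cardinality at most $\lambda$. Every type belongs to $M$. A vertex $x$ \emph{realizes} $w$ if $x\notin\dom(w)$ and $d(v,x)=w(v)$ for all $v\in\dom(w)$. A condition $q\in\QQ$ \emph{forces} $w$ if it forces, over $W$, that $\delta$ realizes $w$. We claim that
\begin{equation}\label{refl}
\mbox{if $q$ forces $w$, then unboundedly many $x<\delta$ realize $w$.}
\end{equation}
Choose $b\in\Gamma\cap\PP_\delta$ such that $b\cup q$ forces, over $V$, that $\delta$ realizes $w$. Let $\xi<\delta$, and let $b'\le b$ be in $\PP_\delta$. The pair $(b'\cup q,\delta)$ shows that there are $p\le b'$ and $x>\xi$ such that $p$ forces that $x$ realizes $w$. By elementarity there are such $p$ and $x$ in $M$. So, for each $\xi$, these conditions $p$ are dense below $b$ in $\PP_\delta$, and (\ref{refl}) follows.

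For $r\in\QQ$ let $S(r)=\{x<\delta:\{x,\delta\}\in\dom(r)\}$. If $x\in\delta\setminus S(r)$, then $r$ leaves open whether $\{x,\delta\}$ is an edge. Hence, for such $x$,
\begin{equation}\label{free}
\begin{array}{l}
\mbox{some extension of $r$ forces $d(x,\delta)=-1$, and}\\
\mbox{some extension of $r$ forces $d(x,\delta)=i$ for some $i<\lambda$.}
\end{array}
\end{equation}

Let $i<\lambda$. We say that $x<\delta$ \emph{$i$-splits} $r$ if one extension of $r$ forces $d(x,\delta)=i$ and another forces $d(x,\delta)=-1$. A pair $(q,r)$ of conditions in $\QQ$ is \emph{$i$-dense} if the following holds: whenever $w$ is a type forced by some extension of $q$, and $r_\xi\le r$ for $\xi<\theta$, there is an $x<\delta$ which realizes $w$ and $i$-splits every $r_\xi$.

The theorem rests on two facts.

\medskip
\noindent\textbf{Fact A:} For every $p\in\QQ$ there are $q,r\le p$ and $i<\lambda$ such that $(q,r)$ is $i$-dense.

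\medskip
\noindent\textbf{Fact B:} Suppose that the pairs $(q_\xi,r_\xi)$ $(\xi<\theta)$ are $i$-dense and that $q_\eta\le r_\xi$ whenever $\xi<\eta$. Then $G$ has an induced copy of $H$ whose edges all have colour $i$.

\medskip
Indeed, by Fact A we can choose, by induction on $\alpha<\mu$, a colour $i_\alpha$ and an $i_\alpha$-dense pair $(q_\alpha,r_\alpha)$ with $q_\alpha,r_\alpha\le\bigcup_{\beta<\alpha}r_\beta$. Some colour $i$ occurs $\mu$ times, and Fact B applies to the first $\theta$ pairs with this colour.

\begin{proof}[Proof of Fact B]
For $\zeta<\eta<\theta$ let $h(\zeta,\eta)$ be $i$ if $\{\zeta,\eta\}$ is an edge of $H$, and $-1$ otherwise. By induction on $\xi<\theta$ we choose vertices $x_\xi<\delta$ and conditions $q_\eta^\xi$ $(\xi\le\eta<\theta)$, decreasing in $\xi$, such that
\begin{equation}\label{ind}
q_\eta^\xi\le q_\eta\quad\mbox{and}\quad q_\eta^\xi\mbox{ forces }d(x_\zeta,\delta)=h(\zeta,\eta)\mbox{ for all }\zeta<\xi .
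\end{equation}
Put $q^0_\eta=q_\eta$, and take unions at limit stages. At stage $\xi$ the condition $q^\xi_\xi\le q_\xi$ forces the type $w:x_\zeta\mapsto h(\zeta,\xi)$ $(\zeta<\xi)$. Also $q^\xi_\eta\le r_\xi$ for every $\eta>\xi$. Since $(q_\xi,r_\xi)$ is $i$-dense, some $x_\xi$ realizes $w$ and $i$-splits all these $q^\xi_\eta$. So for each $\eta>\xi$ we can choose $q^{\xi+1}_\eta\le q^\xi_\eta$ forcing $d(x_\xi,\delta)=h(\xi,\eta)$, and (\ref{ind}) is maintained.

The vertices $x_\xi$ are distinct and $d(x_\zeta,x_\xi)=h(\zeta,\xi)$ for $\zeta<\xi$. They form the required copy.
\end{proof}

\begin{proof}[Proof of Fact A]
Suppose that it fails for $p$. The tree $T$ of all sequences from $\theta$ of length less than $\lambda$ has cardinality $\lambda$, because $\theta^{<\lambda}\le\lambda$. Well-order $T$ so that shorter sequences come first; the order type is less than $\mu$. Along this well-ordering we choose conditions $q_s,r_s\le p$ and types $w_s$, with the $q_s$ decreasing.

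Put $r_{\langle\rangle}=p$. If $\ell(s)$ is a limit, put $r_s=\bigcup_{j<\ell(s)}r_{s|j}$. If $\ell(s)$ is a successor, $r_s$ will have been chosen at the predecessor of $s$ in the tree. On reaching $s$, let $q$ be the union of $p$ and all the earlier $q_t$. The pair $(q,r_s)$ is not $\ell(s)$-dense. So there are $q_s\le q$, a type $w_s$ forced by $q_s$, and conditions $r_{s^\frown\xi}\le r_s$ $(\xi<\theta)$ such that
\begin{equation}\label{fail}
\mbox{no $x<\delta$ realizing $w_s$ $\ell(s)$-splits all the $r_{s^\frown\xi}$ $(\xi<\theta)$.}
\end{equation}

The union of all the $q_s$ is a condition which forces every $w_s$. Hence $w=\bigcup_{s\in T}w_s$ is a type, and it is forced by this union. The set $S=\bigcup_{s\in T}S(r_s)$ has cardinality at most $\lambda$ and so is bounded in $\delta$. By (\ref{refl}) some $x\in\delta\setminus S$ realizes $w$.

Using (\ref{fail}), define $f:\lambda\rightarrow\theta$ by induction so that, for each $i<\lambda$, the vertex $x$ does not $i$-split $r_{f|(i+1)}$. Since $x\notin S$, the first part of (\ref{free}) shows that no extension of $r_{f|(i+1)}$ forces $d(x,\delta)=i$. Now $r=\bigcup_{i<\lambda}r_{f|i}$ is a condition, $x\notin S(r)$, and there is no $i<\lambda$ for which an extension of $r$ forces $d(x,\delta)=i$. This contradicts the second part of (\ref{free}).
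\end{proof}

\begin{proof}[Proof of Corollary \ref{global}]
Over a model of GCH, force with the Easton support iteration which adds $\mu^+$ Cohen subsets of $\mu$ at each infinite successor cardinal $\mu$. We use the standard properties of this iteration (see \cite{Cu} for the method). It and its initial segments preserve ZFC, cofinalities and GCH, and in the part after stage $\mu$ all decreasing sequences of length at most $\mu$ have lower bounds.

Fix $\lambda$. Under GCH, $\theta^{<\lambda}\le\lambda$ holds for every infinite $\theta<\lambda$, and for $\theta=\lambda$ if $\lambda$ is regular. So by Theorem \ref{pos} the graph $G$ added at stage $\mu=\lambda^+$ has the required property immediately after that stage.

The rest of the iteration adds no graphs on $\lambda$, but it does add colourings of $G$. Given a name $\dot d$ for one of these and a condition $p$, choose a decreasing sequence $\langle p_\xi:\xi<\kappa\rangle$ below $p$ such that $p_\xi$ decides $\dot d\restriction[\xi]^2$. These decisions form a colouring of $G$ in the model reached after stage $\mu$. That colouring has a monochromatic induced copy of the given graph $H$, and the copy is contained in some $\xi<\kappa$. Then $p_\xi$ forces that the same copy works for $\dot d$.
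\end{proof}

\section{The case $V=L$}

Theorem \ref{neg} also follows from two facts.

\medskip
\noindent\textbf{Fact C:} In any linear ordering of the vertices of $H_0$ there are vertices $x_1<\dots<x_{13}$ such that every subset of $\{x_1,\dots,x_{13}\}$ is the trace on this set of the neighbourhood of some vertex above $x_{13}$.

\medskip
\noindent\textbf{Fact D:} Assume $(\bullet)$ and $(\bullet\bullet)$. Every graph $G$ on $\kappa$ has an edge colouring with $\lambda$ colours with the following property. If $x_1<\dots<x_{13}<y$ and all the pairs $\{x_k,y\}$ are edges of colour $i$, then there is a $j$ such that every $z>x_{13}$ which is joined in colour $i$ to all $x_k$ with $k\ne j$ is adjacent to $x_j$.

\medskip
To see this, let $G$ have at most $(2^\lambda)^+=\kappa$ vertices. After adding isolated vertices we may assume that its vertex set is $\kappa$. Colour it as in Fact D, and suppose that it has an induced copy of $H_0$ in colour $i$. Apply Fact C to this copy, ordered as a subset of $\kappa$. The copy contains a $y>x_{13}$ adjacent to all the $x_k$. For each $j$ it also contains a $z>x_{13}$ adjacent to all of them except $x_j$. This contradicts Fact D.

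\begin{proof}[Proof of Fact C]
Cut the ordering into two halves of $2^{27}$ vertices each. The lower half contains a set $A$ of at least $2^{26}$ vertices from one side of $H_0$. The upper half then contains a set $B$ of at least $2^{26}$ vertices from the other side. Choose a linearly independent set $U\subseteq A$ of size $26$. Each subset of $U$ is the trace of the neighbourhood of exactly two vertices on the other side. So the vertices of $B$ leave at least
\[ 2^{25}>\sum_{k\le12}\binom{26}{k} \]
different traces on $U$. By the Sauer--Shelah lemma \cite{Sa,Sh72}, these traces induce all subsets of some $13$-element subset of $U$.
\end{proof}

\begin{proof}[Proof of Fact D]
We first attach a finite set of levels of the morass to each pair of vertices. We then use these sets to define the colouring, and finally check its property.

\medskip
\noindent\emph{The sets $I(x,y)$.}
Let $x<\kappa$ and $\alpha<\mu$. By (iii) and (v) there is a unique ordinal $x[\alpha]<\theta_\alpha$ which is sent to $x$ by some $f\in\FF_{\alpha\mu}$. By (v), the set
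\[ N_\alpha(x)=\operatorname{ran}(f)\cap(x+1) \]
does not depend on the choice of this $f$. It has cardinality at most $\lambda$, and by (i) it increases with $\alpha$. For $x<y$ we have $x\in N_\alpha(y)$ exactly when $x$ and $y$ lie in the range of a single member of $\FF_{\alpha\mu}$. Consequently
\begin{equation}\label{coh}
\begin{array}{l}
x\in N_\alpha(y)\ \mbox{ implies }\ N_\alpha(x)=N_\alpha(y)\cap(x+1),\ \mbox{ and}\\
x\mapsto x[\alpha]\ \mbox{ is strictly increasing on }N_\alpha(y).
\end{array}
\end{equation}
Note also that, by (i), if $g\in\FF_{\alpha\gamma}$ with $\gamma<\mu$ and $g(\tau)=x[\gamma]$, then $\tau=x[\alpha]$.

Let $x<y$. By (iv) there is an $\alpha$ with $x\in N_\alpha(y)$. The least such $\alpha$ is not $0$, since $\theta_0=1$. It is not a limit, by (iv) applied to $x[\alpha]$ and $y[\alpha]$. We denote it by $\rho(x,y)+1$.

Say that $x$ is \emph{left at $\alpha$} if $\sigma_\alpha\le x[\alpha+1]<\theta_\alpha$, and \emph{right at $\alpha$} if $x[\alpha+1]\ge\theta_\alpha$. Let $I(x,y)$ be the set of $\alpha<\mu$ at which one of $x,y$ is left and the other is right. By (ii) and (iii), $\alpha\notin I(x,y)$ exactly when $x[\alpha+1]$ and $y[\alpha+1]$ lie in the range of a single member of $\FF_{\alpha,\alpha+1}$.

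If $\alpha\ge\rho(x,y)$, then $x\in N_{\alpha+1}(y)$. Hence $x[\alpha+1]<y[\alpha+1]$, and $\alpha\notin I(x,y)$ is equivalent to $x\in N_\alpha(y)$. It follows that
\begin{equation}\label{top}
\rho(x,y)=\max I(x,y),\ \mbox{ and at this level $x$ is left and $y$ is right.}
\end{equation}

The set $I(x,y)$ is finite. Otherwise let $\gamma<\mu$ be the supremum of its first $\omega$ elements. By (iv), $x[\gamma]$ and $y[\gamma]$ lie in the range of one $g\in\FF_{\beta\gamma}$. If $\beta<\alpha<\gamma$, then factoring $g$ through the levels $\alpha$ and $\alpha+1$ shows that $\alpha\notin I(x,y)$. This contradicts the choice of $\gamma$.

We claim that, for $x<x'<y$,
\begin{equation}\label{key}
\rho(x,y)\notin I(x',y)\ \mbox{ implies }\ \rho(x,y)\le\rho(x,x')\in I(x,y)\cup I(x',y).
\end{equation}
Write $\alpha=\rho(x,x')$ and $\beta=\rho(x,y)$, and suppose that $\alpha<\beta$. At $\beta$ the vertex $x$ is left and $y$ is right. Since $x[\beta+1]<x'[\beta+1]$, the vertex $x'$ is left or right at $\beta$. It is not right, because $\beta\notin I(x,x')$. So it is left and $\beta\in I(x',y)$, contrary to hypothesis.

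Thus $\beta\le\alpha$, and so $x[\alpha+1]<y[\alpha+1]$. At $\alpha$ the vertex $x$ is left and $x'$ is right, so $y$ is left or right there. In the first case $\alpha\in I(x',y)$, and in the second $\alpha\in I(x,y)$. This proves (\ref{key}).

\medskip
\noindent\emph{The colouring.}
For $y<\kappa$ let
\[ X_y=\{(\alpha,x[\alpha]):\alpha<\mu,\ x\in N_\alpha(y),\ x\mbox{ is adjacent to }y\}. \]
By $(\bullet)$ there is a club $C_y\subseteq\mu$, consisting of $0$ and limit ordinals, such that for every $\gamma\in C_y$ we have $X_y\cap(\gamma\times\gamma)\in\mathcal A_\gamma$ and $\theta_\alpha<\gamma$ for all $\alpha<\gamma$. Put
\[ \gamma_y(\alpha)=\max(C_y\cap(\alpha+1)). \]
Fix injections $e_\alpha:\alpha+1\rightarrow\lambda$ and $e'_\gamma:\mathcal A_\gamma\rightarrow\lambda$, and define
\[ g_y(\alpha)=\bigl(e_\alpha(\gamma),\ e'_\gamma(X_y\cap(\gamma\times\gamma))\bigr),\quad\mbox{where }\gamma=\gamma_y(\alpha). \]
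Then
\begin{equation}\label{guess}
g_y(\alpha)=g_z(\alpha)\ \mbox{ implies }\ X_y\cap(\gamma\times\gamma)=X_z\cap(\gamma\times\gamma)\ \mbox{ for }\gamma=\gamma_y(\alpha).
\end{equation}

For $\gamma\in C_y$, the set of $x<y$ with $\gamma_y(\rho(x,y))=\gamma$ is contained in $N_{\gamma'}(y)$, where $\gamma'$ is the next element of $C_y$. So there is a function $k_y:y\rightarrow\lambda$ which is injective on each of these sets.

Fix distinct functions $u_\alpha:\lambda\rightarrow2$ $(\alpha<\mu)$. For $x<y$ choose a finite set $a=a(x,y)\subseteq\lambda$ such that the restrictions $u_\alpha\restriction a$ $(\alpha\in I(x,y))$ are distinct. If $\{x,y\}$ is an edge, its colour is
\[ c(x,y)=\Bigl(k_y(x),\ \ a,\ \ u_{\rho(x,y)}\restriction a,\ \ \{(u_\alpha\restriction a,\ g_y(\alpha)):\alpha\in I(x,y)\}\Bigr). \]
This uses at most $\lambda$ colours. The fourth component is a finite function, by the choice of $a$.

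Suppose that $x<x'<y$ and that $\{x,y\}$ and $\{x',y\}$ are edges of the same colour. The first component gives
\begin{equation}\label{gaps}
\gamma_y(\rho(x,y))\ne\gamma_y(\rho(x',y)).
\end{equation}
In particular $\rho(x,y)\ne\rho(x',y)$. By the second and third components, the corresponding functions $u_\alpha$ agree on $a(x',y)$. Since $\rho(x',y)\in I(x',y)$, it follows that $\rho(x,y)\notin I(x',y)$. So (\ref{key}) yields
\begin{equation}\label{vis}
\rho(x,y)\le\rho(x,x')\in I(x,y)\cup I(x',y).
\end{equation}

Suppose next that $y$ and $z$ lie above $x<x'$ and that all four pairs joining $x,x'$ to $y,z$ are edges of the same colour. Let $\alpha=\rho(x,x')$. By (\ref{vis}) there are $v,v'\in\{x,x'\}$ with $\alpha\in I(v,y)$ and $\alpha\in I(v',z)$. Evaluating the fourth component of $c(v,y)=c(v',z)$ at $u_\alpha\restriction a$, we get
\begin{equation}\label{same}
g_y(\rho(x,x'))=g_z(\rho(x,x')).
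\end{equation}

\medskip
\noindent\emph{The property of the colouring.}
Let $x_1<\dots<x_{13}<y$ and $i$ be as in Fact D, and write $b(x)=\rho(x,y)$. By (\ref{gaps}) the ordinals $b(x_k)$ lie in thirteen different intervals of $C_y$. By the Erd\H{o}s--Szekeres theorem \cite{ES}, the sequence $b(x_1),\dots,b(x_{13})$ has an increasing subsequence of length $5$ or a decreasing one of length $4$. In the first case call the corresponding vertices $p<q<r<s<t$. In the second call them $s<p<q<r$, and put $t=r$. In both cases
\[ p<q<r,\qquad s<t,\qquad p\notin\{q,r,s,t\},\qquad b(p),b(q),b(r)<b(s). \]
We show that $x_j=p$ is as required. Let $z>x_{13}$ be joined to $q,r,s,t$ in colour $i$.

Put $\gamma=\gamma_y(\rho(s,t))$. By (\ref{same}) and (\ref{guess}),
\[ X_y\cap(\gamma\times\gamma)=X_z\cap(\gamma\times\gamma). \]
By (\ref{vis}) we have $\rho(s,t)\ge b(s)$. The ordinals $b(p),b(q),b(r)$ lie in earlier intervals of $C_y$ than $b(s)$, so they are all less than $\gamma$. Hence $\gamma$ is a limit ordinal and
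\[ \beta=\max\{b(p),b(q),b(r)\}+1<\gamma . \]
Now $p,q,r\in N_\beta(y)$. By (\ref{coh}) it follows that $p\in N_\beta(q)$ and $\rho(q,r)<\beta$. Applying (\ref{vis}) to $q<r<z$ gives $\rho(q,z)\le\rho(q,r)<\beta$. Thus $q\in N_\beta(z)$, and therefore $p\in N_\beta(z)$.

Since $p$ is adjacent to $y$, the pair $(\beta,p[\beta])$ belongs to $X_y$. It lies in $\gamma\times\gamma$, because $p[\beta]<\theta_\beta<\gamma$. So it belongs to $X_z$. This means that some $x\in N_\beta(z)$ with $x[\beta]=p[\beta]$ is adjacent to $z$. By (\ref{coh}), $x=p$. Hence $z$ is adjacent to $p$, as required.
\end{proof}

\end{document}
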